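# Multisummability of formal solutions of Pfaffian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braaksma proved that every formal power series solution of a meromorphic ordinary differential equation is multisummable. We extend this theorem to several variables. After blow-ups and local ramification, every formal solution of a singular Pfaffian system in two variables is multisummable with respect to a chain of monomials. No nondegeneracy or integrability is assumed. The same holds in every dimension for linear systems, and for solutions of nonlinear systems that are formal along the polar divisor. An example in dimension three shows that this last hypothesis cannot be dropped.

## 1. Introduction

Consider a Pfaffian system
$$h(X,y)\,\frac{\partial y}{\partial X_i}=f_i(X,y),\qquad i=1,\dots,n, \tag{1}$$
with $h$ and $f_i$ holomorphic near the origin of $\mathbb C^n\times\mathbb C^m$. A *formal solution* is a series $\hat y\in\mathbb C[[X]]^m$ satisfying (1), with $\hat y(0)=0$ and $h(X,\hat y)\ne0$. We ask whether $\hat y$ has canonical holomorphic sums.

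### Previous results

For $n=1$, every formal solution is multisummable in Écalle's sense. See [BBRS] for linear equations, and Braaksma [Br] and Ramis–Sibuya [RS] for nonlinear ones.

For $n\ge2$, Gérard and Sibuya [GS] proved convergence in special cases (see also [GG]), and Majima [Maj] constructed asymptotic solutions. Summability in one monomial was introduced in [CMS]. Carrillo and Mozo-Fernández [CM] proved it for completely integrable systems in two variables with normal crossings and an invertible linear part. They also showed that different monomials give incompatible summation methods, and that integrability often forces the linear parts to be nilpotent. They proposed developing a theory of *monomial multisummability*.

Later work extends the one-level theory to more variables [Ca] and to analytic germs [MS, CaMS]. The paper [CaMS] describes itself as a step towards a general theory of multisummability in several variables.

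For linear systems, Sabbah [Sa], Kedlaya [K] and Mochizuki [Mo] obtained formal normal forms after blow-up. These have asymptotic lifts on small multisectors, which are not unique. Tougeron [To] and van den Dries–Speissegger [DS] studied a class of multisummable functions of several variables. To my knowledge, no general multisummability theorem for (1) was known, even for linear systems in two variables.

### New results

A *chain* is a sequence $K=(k_1<\dots<k_r)$ in $\mathbb N^n\setminus\{0\}$, strictly increasing for the componentwise order. Section 2 defines $K$-summability in a direction $\theta\in(\mathbb R/2\pi\mathbb Z)^n$. We call a series *monomially multisummable* if, for some chain $K$, it is $K$-summable outside finitely many walls $k_j\cdot\theta\equiv\text{const}$.

**Theorem A.** *Let $\hat y$ be a formal solution of (1). Assume one of the following:*

* *(a) $n=2$.*
* *(b) The system is linear: $h=h(X)$ and the $f_i$ are affine in $y$.*
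* *(c) $h=h(X)$, and $\hat y$ is congruent to a convergent series modulo every power of $h$.*

*Then there is a blow-up $\pi:Y\to(\mathbb C^n,0)$ of an analytic ideal, with $Y$ smooth, having the following property. At each point of $\pi^{-1}(0)$ there are holomorphic coordinates and a ramification $\Psi(x)=(x_1^{e_1},\dots,x_n^{e_n})$ such that $\hat y\circ\pi\circ\Psi$ is monomially multisummable.*

*One adjustment is needed in case (a) if the curve $h(X,\hat y)=0$ has divergent branches, which can only happen when $h$ depends on $y$. At the finitely many points met by these branches, $\Psi(x)=(x_1^e,\,x_2^e+\hat\sigma(x_1^e))$, where the branch is the graph of $\hat\sigma$. This $\Psi$ is multisummable for the same chain.*

Case (a) includes all systems of [CM] and all differentially algebraic series in two variables. Case (b) includes all D-finite series.

By Proposition 1 below, the sums are unique holomorphic solutions of the pulled-back system. They have Gevrey asymptotics, restrict to Écalle's sums along arcs, and are definable in an o-minimal structure.

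The analytic core needs no blow-ups and identifies the levels and singular directions. Put $k_0=0$. A system is *prepared* if it has the form
$$dz_a=\lambda_a z_a\,d\big(x^{-k_{j(a)}}\big)+x^{-k_{j(a)}}\sum_{i=1}^n g_{ai}(x,z)\frac{dx_i}{x_i}. \tag{2}$$
Here $0\le j(a)\le r$ and the $g_{ai}$ are holomorphic near $(0,0)$. When $j(a)\ge1$, we require $\lambda_a\neq0$ and $\partial_zg_{ai}(0,0)=0$.

**Theorem B.** *Let (2) be completely integrable, with a formal solution $\hat z$ vanishing at $0$. Then $\hat z$ is $K$-summable in every direction $\theta$ such that*
$$\lambda_ae^{-\mathrm i\,k_{j(a)}\cdot\theta}\notin\mathbb R_{<0}\qquad\text{whenever } j(a)\ge1 .$$

**Theorem C.** *There is a nonlinear system (1) with $n=3$ and $h=X_1^3X_3^2$, and a formal solution for which the conclusion of Theorem A fails.*

I leave open whether, for $n\ge3$, blow-ups with divergent centres give a version of Theorem A without hypothesis (c).

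The proof of Theorem B improves an approximate solution one level at a time, as in [MR, RS]. We use smooth approximate solutions, in the spirit of Dyn'kin [Dy]. The new step is to correct each component along its own real flow. Integrability then forces the error in all other directions to be small, including the antiholomorphic ones. Theorem A is reduced to Theorem B by applying Kedlaya's theorem to the linearization along $\hat y$.

## 2. Monomial multisummability

Fix $K$, $\theta$, a radius $R<1$ and an angle $\alpha\in(\pi/2,\pi)$. Let $S_0=\Delta$ be the polydisc of radius $R$. Let $S_j$ be the connected component, containing the points of argument $\theta$, of
$$\{x\in\Delta:\ x^{k_i}\ne0,\ |\arg(x^{k_i}e^{-\mathrm ik_i\cdot\theta})|<\alpha\ \text{ for }1\le i\le j\}.$$
For $p\ge1$ put
$$U_p=\{x\in\Delta:\ \text{for each }j\ge1,\ |x^{k_j}|<1/p\ \text{ or }\ x\in S_j\}.$$

**Definition.** A series $\hat f\in\mathbb C[[x]]$ is *$K$-summable in direction $\theta$* if, for some $R,\alpha,C$ and $c>0$, there are bounded holomorphic functions $F_p$ on $U_p$ such that:

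* $|F_{p+1}-F_p|\le Ce^{-cp}$ on $U_{p+1}$;
* the Taylor series of $F_p$ at $0$ converge coefficientwise to $\hat f$.

The *sum* of $\hat f$ is $f=\lim F_p$ on $S_r$.

For $n=1$ this is Tougeron's characterization of multisummability [To, DS]. The definition is open in $\theta$. It suffices to have $F_p$ on $U_{Mp}$, for a fixed $M$ and all large $p$.

We use primes for domains with smaller $R$ and $\alpha$. Moving $x$ by $\delta/p$ changes each monomial by $O(\delta/p)$. Hence, for some $\delta>0$,
$$\text{the polydisc of radius }\delta/p\text{ about any point of }U'_{2p}\text{ lies in }U_p. \tag{3}$$

**Proposition 1.**

1. *The sum depends only on $\hat f$ and $\theta$. On a small polysector about $\theta$ it is definable in the o-minimal structure $\mathbb R_{\mathcal G}$ of [DS].*
2. *For fixed $K,\theta$, summability is preserved by substitution into holomorphic germs, by differentiation, and by division by $x_i$ when the quotient is a power series. Summation commutes with these operations.*
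3. *Let $x_i=t^{e_i}c_i(t,w)$, with $e_i\ge1$ and each $c_i$ a holomorphic unit or zero. Suppose $\theta_i=e_i\tau+\arg c_i(0)$ whenever $c_i\ne0$. Then the pull-back of $\hat f$ is summable for $\arg t=\tau$, with levels $t^{k_j\cdot e}$. If no $c_i$ is zero, its sum is the pull-back of $f$.*
4. *Write $\hat f=\sum f_\mu x^{\mu k_1}$, with no monomial of $f_\mu$ divisible by $x^{k_1}$. The $f_\mu$ converge on a common polydisc, and on $S_r'$,*
$$\Big|f-\sum_{\mu<N}f_\mu x^{\mu k_1}\Big|\le C^{N+1}N!\,|x^{k_1}|^N .$$
*In particular, for $r=1$, $f$ is the monomial sum of [CMS, CM].*

*Proof.* (1) The domains in [DS] are defined like $U_p$, with $S_j$ replaced by the smaller sector $\sum_ik_{j,i}|\arg x_i-\theta_i|<\alpha$. They allow any finite set of levels. Uniqueness is therefore the quasianalyticity theorem [DS, Proposition 2.18]. The function $f(x_1(1+\eta_1),\dots,x_n(1+\eta_n))$ belongs to the same class in the variables $(x,\eta)$, which gives definability.

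(2) For substitution, shrink $R$ and substitute the $F_p$ with $p$ large. For derivatives, use (3) and Cauchy's estimates. For division, note that $U_p$ is stable under setting $x_i=0$, and use $(F_p-F_p|_{x_i=0})/x_i$. By (3), this operation costs only a factor $O(p)$.

(3) For a suitable $M$, the substitution maps the corresponding domain $U'_{Mp}$ into $U_p$.

(4) Put $g=F_p-F_{p-1}$, with $F_0=0$, and expand $g=\sum g_\mu x^{\mu k_1}$ in the same way. Apply Cauchy's estimates with one radius equal to $Rp^{-1/k_{1,i}}$ and the others equal to $R$. This gives $|g_\mu|\le e^{-cp}(Cp)^{\mu+1}$ on $\frac12\Delta$.

The $N$-th remainder of $g$ is then at most $e^{-cp}(C'p)^{N+1}|x^{k_1}|^N$. Indeed, one sums the tail when $2Cp|x^{k_1}|<1$, and bounds $g$ and the first $N$ terms separately otherwise. Now sum over $p$. ∎

Let $\Delta^*$ be $\Delta$ minus the coordinate hyperplanes.

**Lemma 2.** *Let $F$ be smooth and bounded on $\Delta^*$, and asymptotic to $\hat f$ as $x\to0$. Suppose $F$ is holomorphic on $S_r\cap\Delta^*$, and*
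$$|x_i\,\partial F/\partial\bar x_i|\le C\exp(-c/|x^{k_{j+1}}|)\quad\text{on }S_j\cap\Delta^*,\qquad 0\le j<r .$$
*Then $\hat f$ is $K$-summable in direction $\theta$.*

*Proof.* First, $U_p$ is pseudoconvex. Impose its defining conditions in the order $j=1,\dots,r$. A new boundary point at step $j$ has $|x^{k_j}|\ge1/p$, so it lies in $S_{j-1}$. Near that point, the new set is the preimage of a plane open set under $x^{k_j}$. A locally pseudoconvex open subset of a pseudoconvex set is pseudoconvex.

Put $G=x_1\cdots x_nF$. Then $|\bar\partial G|\le Ce^{-cp}$ on $U_p$. This holds across the coordinate hyperplanes in the sense of distributions, since $G$ is bounded. Hörmander's theorem [Hö] gives $v_p$ with $\bar\partial v_p=\bar\partial G$ and $\|v_p\|_{L^2(U_p)}\le Ce^{-cp}$.

On a ball of radius $\epsilon$ about $x$, the Bochner–Martinelli formula gives
$$|v_p(x)|\le C\big(\epsilon^{-n}\|v_p\|_{L^2}+\epsilon\sup|\bar\partial v_p|\big).$$
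By (3), the holomorphic functions $G_p=G-v_p$ therefore satisfy $|G_p-G|\le Ce^{-cp/2}$ on $U'_{2p}$. Cauchy's estimates on a polydisc of radius comparable to $1/p$ show that their Taylor coefficients converge to those of $x_1\cdots x_n\hat f$. Conclude by Proposition 1(2). ∎

## 3. Proof of Theorem B

Rotate the coordinates so that $\theta=0$. Write $x_i=e^{-s_i}$, where $s=\sigma+\mathrm i\vartheta\in\mathbb C^n/2\pi\mathrm i\mathbb Z^n$. All norms of vectors and forms refer to the flat metric in $s$. Put
$$\rho=-\log\|x\|_2,\quad \beta_j=|x^{-k_j}|,\quad \tau_j=k_j\cdot\vartheta,\quad \kappa_j=k_j\cdot\mathbf 1,\quad \mathbf 1=(1,\dots,1).$$
The chain condition gives $\beta_{j+1}\ge e^\rho\beta_j$. Also $\beta_j\ge e^{\kappa_j\rho}$. Let $\Omega_j(\alpha,\rho_0)$ be the image of the set
$$\{\rho>\rho_0,\ |\tau_i|<\alpha\text{ for }1\le i\le j\}.$$
Near $x=0$ this is $S_j\cap\Delta^*$, and $\tau_1,\dots,\tau_j$ are single-valued on it.

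Write (2) as $dz_a=z_a\,d\phi_a+G_a(z)$, with $\phi_a=\lambda_ax^{-k_{j(a)}}$. We suppress the dependence of $G_a$ on $s$. Then
$$|\partial_zG_a|\le C\ \text{ if }j(a)=0,\qquad |\partial_zG_a|\le C(\|x\|+|z|)\beta_{j(a)}\ \text{ otherwise}. \tag{4}$$

Let $\nabla_a=d-d\phi_a\wedge$, where $d$ is the full real exterior derivative. The *error* of a smooth map $z(s)$ is the vector of 1-forms
$$E_a(z)=\nabla_az_a-G_a(z).$$
Its $(0,1)$-part is $\bar\partial z$. Complete integrability gives the identity
$$\nabla_aE_a(z)=\sum_b\partial_{z_b}G_a(z)\wedge E_b(z). \tag{5}$$

By Borel's lemma, choose a smooth map $z^{-1}$ near $x=0$ with Taylor series $\hat z$. Then $E_a(z^{-1})=O(\beta_{j(a)}e^{-N\rho})$ for every $N$.

**Proposition 3.** *For $j=0,\dots,r$ there are $\alpha>\pi/2$, $\rho_0$, $c>0$ and a smooth map $z^j$ on $\Omega_j(\alpha,\rho_0)$ such that:*

* *$z^0-z^{-1}=O(e^{-N\rho})$ for all $N$, and $z^j-z^{j-1}=O(e^{-c\beta_j})$ for $j\ge1$;*
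* *$E(z^j)=O(e^{-c\beta_{j+1}})$ for $j<r$, and $E(z^r)=0$.*

This implies Theorem B. Take smooth angular cutoffs $\xi_j$, supported in the angular domain of $z^j$ and equal to $1$ on $S'_j$. Then
$$F=z^0+\sum_{j=1}^r\xi_j\,(z^j-z^{j-1})$$
satisfies the hypotheses of Lemma 2.

*Proof of Proposition 3.* Suppose $z^*=z^{j-1}$ has been constructed, with angle $\alpha$. We work on $\Omega=\Omega_j(\alpha,\rho_0/2)$, with $\rho_0$ large. Call an index $a$ *low* if $j(a)\le j$, and *high* otherwise. Constants $C$ do not depend on $\rho_0$ or on the integer $N$ introduced below.

**Step 1: flows.** Write $\tau=\tau_j$ and $\kappa=\kappa_j$. Define a real vector field $Y_a$ for each $a$.

* If $a$ is high, take $\dot s=(\bar\phi_a/|\phi_a|)\mathbf 1$. Then $\dot\phi_a=\kappa_{j(a)}|\phi_a|$.
* If $j(a)<j$, or $j(a)=j=0$, take $\dot s=\mathbf 1$.
* If $j(a)=j\ge1$, choose $|\mu_a|<\pi/2$ with $\operatorname{Re}(\lambda_ae^{\mathrm i\mu_a})>0$. This is possible because $\lambda_a\notin\mathbb R_{\le0}$. Take
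$$\dot s=e^{\mathrm i(\mu_a-\tau)}\mathbf 1-\mathrm iM\,\Pi(\vartheta-\tau\mathbf 1/\kappa),$$
where $\Pi$ is the orthogonal projection onto the span of $k_1,\dots,k_j$. Then $\dot\phi_a=\kappa\lambda_ae^{\mathrm i\mu_a}\beta_j$.

Suppose $j\ge1$. Choose $\gamma<1$ so close to $1$ that $\alpha_1:=\pi/(2\gamma)<\alpha$ and $|\mu_a|+(1-\gamma)\pi<\pi/2$ for all the $\mu_a$. Put
$$V=e^{\gamma\kappa(\rho-\rho_0)}\cos\gamma\tau .$$
Along a field of the third kind,
$$\dot V=\gamma\kappa e^{\gamma\kappa(\rho-\rho_0)}\cos(\mu_a-(1-\gamma)\tau)>0,$$
$$\dot\tau_i=\kappa_i\sin(\mu_a-\tau)-M(\tau_i-\tau\kappa_i/\kappa)\qquad(i<j).$$
Since $\kappa_i<\kappa$, we can fix $M$ so that $|\tau_i|$ decreases whenever $|\tau|\le\alpha_1\le|\tau_i|$. For $j=0$, put $V=e^{\rho-\rho_0}$.

All these fields are bounded and have bounded derivatives. Rescale them by a constant so that $|Y_a|\le1$, and denote their flows by $\Phi_a^t$.

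**Step 2: cutoffs.** Fix $\alpha_2\in(\alpha_1,\alpha)$, and choose smooth functions with values in $[0,1]$ as follows:

* $\Theta$ is nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.
* $\Xi$ equals $1$ on $[-\alpha_2,\alpha_2]$ and has compact support in $(-\alpha,\alpha)$.
* $\tilde\Xi$ equals $1$ on $[-\alpha_1,\alpha_1]$ and has support in $[-\alpha_2,\alpha_2]$.

Take $\Xi,\tilde\Xi$ even and nonincreasing on $\mathbb R_+$. Set
$$\chi=\Theta(V)\prod_{1\le i<j}\Xi(\tau_i),\qquad \tilde\chi=\Theta(V/2)\prod_{1\le i<j}\tilde\Xi(\tau_i),\qquad Q=\operatorname{supp}\chi .$$
By Step 1, both cutoffs are nondecreasing along low trajectories starting in $Q$. Moreover $|d\chi|\le C\beta_j$, and $\tilde\chi=0$ where $\chi<1$.

If $j<r$, put
$$\psi=\tilde\chi\,\beta_{j+1}(\cos\gamma\tau)^{q},\qquad q=\kappa_{j+1}/(\gamma\kappa)>1,$$
omitting the cosine when $j=0$. The function $\beta_{j+1}e^{-\kappa_{j+1}\rho}$ is constant along all the flows. Hence $\psi$ is also nondecreasing along low trajectories starting in $Q$.

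We have $0\le\psi\le\beta_{j+1}$ and $|d\psi|\le C\beta_{j+1}$. For the last bound, use $q>1$ and the estimate $|dV|\le C/\cos\gamma\tau$ on $\{2\le V\le4\}$.

Let $\mathsf d$ be the distance to $Q$. Fix $\ell\in(0,1]$, independently of large $\rho_0$, such that $\{\mathsf d\le(3r+1)\ell\}\subset\Omega$. Put $\ell_i=3(i-j-1)\ell$.

For $j(a)\le j+1$, let $\chi_a=\chi$. For $j(a)=i\ge j+2$, choose a smooth cutoff $\chi_a$ equal to $1$ on $\{\mathsf d\le\ell_i-\ell\}$, supported in $\{\mathsf d\le\ell_i\}$, with $|d\chi_a|\le C$.

**Step 3: homotopies.** Choose a weight $W=c\beta_j$ if $j\ge1$, and $W=N\rho$ if $j=0$. Put
$$\nu_a=\delta\beta_{\max(j,j(a))},\qquad\text{except that }\nu_a=\delta N\text{ when }j=j(a)=0.$$
Each $\beta_i$ changes by a bounded factor in time $\ell$. Take $c$ small, then $\delta$ small, and then $\rho_0$ large. For $s\in\operatorname{supp}\chi_a$ and $0\le t\le\ell$ we get
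$$\big(Y_a(\operatorname{Re}\phi_a+W)\big)(\Phi^t_as)\ge\nu_a(s). \tag{6}$$
Indeed, $Y_aW$ dominates for fields of the second kind, and $Y_a\operatorname{Re}\phi_a$ dominates for the others.

Given $\varepsilon>0$, take $N$ and then $\rho_0$ large. By (4) and the induction hypothesis, on $\Omega$ and for $|z-z^*|\le e^{-W}$,
$$e^{-\nu_a\ell/2}\le\varepsilon,\qquad|\partial_zG_a|\le\varepsilon\nu_a,\qquad|E_a(z^*)|\le\varepsilon\nu_ae^{-W}. \tag{7}$$

Define operators on forms by
$$T_a^tu=e^{\phi_a}(\Phi_a^t)^*(e^{-\phi_a}u),\qquad T_a=T_a^\ell,\qquad H_a=-\int_0^\ell T_a^t\,\iota_{Y_a}\,dt .$$
Cartan's formula gives
$$\nabla_aH_a+H_a\nabla_a=1-T_a. \tag{8}$$

Call a function $b\ge0$ *admissible* if
$$b(\Phi_a^ts)\le Ce^{\nu_a(s)t/2}b(s)\qquad\text{for all }a,\ s\in\operatorname{supp}\chi_a,\ 0\le t\le\ell .$$
The functions $1$ and $\beta_r$ are admissible, as are positive combinations of admissible functions. For admissible $b$, (6) and (7) give the following bounds on $\operatorname{supp}\chi_a$:
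$$\begin{aligned}|u|\le be^{-W}&\ \Longrightarrow\ |T_au|\le C\varepsilon\, be^{-W},\\ |u|\le\nu_abe^{-W}&\ \Longrightarrow\ |H_au|\le Cbe^{-W}.\end{aligned} \tag{9}$$

**Step 4: iteration.** For a smooth correction $w$, put
$$u_a(w)=E_a(z^*)-G_a(z^*+w)+G_a(z^*),$$
so that $E_a(z^*+w)=\nabla_aw_a+u_a(w)$. Define $w_a^+=\chi_av_a$, where
$$v_a=w_a-H_aE_a(z^*+w)=T_aw_a-H_au_a(w).$$
The two expressions agree by (8).

By (7) and (9) with $b=1$, for small $\varepsilon$ the map $w\mapsto w^+$ preserves the set $\{|w|\le e^{-W}\}$. It contracts the weighted supremum norm by a factor $1/2$. The iterates $w^{(p)}$ of $w^{(0)}=0$ are therefore smooth and satisfy
$$|w^{(p)}|\le e^{-W},\qquad|w^{(p+1)}-w^{(p)}|\le2^{-p}e^{-W}.$$

If $j=0$, the function $b=e^{-N'(\rho-\rho')_+}$ is admissible with constant $1$, for any $N'$ and sufficiently large $\rho'$. Indeed, it is nonincreasing along low fields, while $\nu_a\ge2N'$ for high $a$ on $\{\rho\ge\rho'-1\}$. Thus (9) also gives $w^{(p)}=O(e^{-N'\rho})$, uniformly in $p$.

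**Step 5: the error.** Write $E=E(z^*+w)$. Formula (8) gives
$$\begin{aligned}E_a(z^*+w^+)={}&\chi_a\big(T_aE_a+H_a\nabla_aE_a\big)\\&+\big[v_a\,d\chi_a+(1-\chi_a)u_a(w)\big]+\big[u_a(w^+)-u_a(w)\big].\end{aligned} \tag{10}$$
By (5), (7) and (9), the first term contracts by $1/4$ in every admissible weighted norm, once $\varepsilon$ is small.

For $w=w^{(p)}$, the first bracket vanishes where $\chi_a=1$, and is at most $C_1\beta_{\max(j,j(a))}e^{-W}$ elsewhere. The second bracket is at most $C_12^{-p}\beta_re^{-W}$. Here $C_1$ may depend on $N$.

Suppose that $b$ is admissible and that, for each $a$,
$$b\ge\beta_{\max(j,j(a))}\quad\text{where }\chi_a<1. \tag{11}$$
Induction on $p$ in (10) then gives
$$|E(z^*+w^{(p)})|\le C_2(b+2^{-p}\beta_r)e^{-W}. \tag{12}$$

If $j=r$, take $b=\beta_r$ on $\{\chi<1\}$ and $b=0$ elsewhere. This is admissible because all indices are low and $\chi$ is nondecreasing. On $\{\chi=1\}$ the errors tend to zero locally uniformly. This set contains some $\Omega_r(\alpha',\rho')$ with $\alpha'>\pi/2$. There $z^r=z^*+\lim w^{(p)}$ is an exact solution, hence holomorphic.

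If $j<r$, take
$$b=\beta_{j+1}e^{-\eta\psi}+\sum_{i=j+2}^r\beta_ie^{-\eta\beta_i\mathsf d_i},\qquad \mathsf d_i=\min\big(\ell,(\ell_i-\ell-\mathsf d)_+\big),$$
with $\eta>0$ small. Condition (11) holds by the choice of cutoffs.

To check admissibility, put $i_a=\max(j(a),j+1)$. A trajectory of duration $\ell$ from $\operatorname{supp}\chi_a$ stays in $\{\mathsf d\le\ell_{i_a}+\ell\}$. There $\mathsf d_i=\ell$ for every $i>i_a$. Since $\beta_i\ge e^\rho\beta_{j+1}$, the terms with $i>i_a$ are bounded by the first term of $b$ when $\rho_0$ is large. For the remaining terms there are two cases.

* If $a$ is low, only the first term remains, and $\psi$ is nondecreasing.
* If $a$ is high, the remaining exponents vary at rate at most $C\eta\beta_{j(a)}$. This is at most $\nu_a/2$ for small $\eta$.

So $b$ is admissible. On $\Omega_j(\alpha',\rho')$, with $\pi/2<\alpha'<\alpha_1$ and $\rho'$ large, we have $\tilde\chi=1$ and $\mathsf d=0$. Hence $b=O(e^{-c'\beta_{j+1}})$ there.

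Finally, take a locally finite partition of unity $(\zeta_\iota)$ with compact supports, and set $z^j=z^*+\sum\zeta_\iota w^{(p_\iota)}$. The $w^{(p)}$ converge locally uniformly, $\sum d\zeta_\iota=0$, and $b$ is positive and continuous. Thus (12) gives $|E(z^j)|\le2C_2b$ when the $p_\iota$ are large enough. The bounds on $z^j-z^*$ were proved in Step 4. ∎

## 4. Proof of Theorem A

Put $q=h(X,\hat y)$. If $q(0)\ne0$, then $\hat y$ converges by Cauchy's theorem. We therefore assume $q(0)=0$.

### 4.1. Rings of formal solutions

For a tuple $\hat y$ vanishing at $0$, let $\mathbb C\{X,\hat y\}$ be the image of $\mathbb C\{X,y\}$ in $\mathbb C[[X]]$. The tuple solves some system (1) exactly when the fraction field of this ring is stable under differentiation.

Let $\mathbb L_n$ be the directed union of these differential fields, and put $\mathcal P_n=\mathbb L_n\cap\mathbb C[[X]]$. Any finite subset of $\mathcal P_n$ lies in a ring $\mathbb C\{X,\hat y\}$ with $\hat y$ a formal solution: append its elements, minus their constant terms, to a suitable solution. The rings $\mathcal P_n$ are stable under blow-up charts and ramification. The ring $\mathcal P_1$ is a discrete valuation ring.

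**Lemma 4.** *Let $f,g\in\mathcal P_2$, in coordinates $(u,v)$, with $g(0)=0\ne g_v(0)$. Let $v=\hat\sigma(u)$ be the curve $g=0$. Then $f(u,\hat\sigma(u))\in\mathcal P_1$.*

*Proof.* Choose a solution $\hat y$ such that the Noetherian ring $\mathbb C\{u,v,\hat y\}$ contains $f$ and $g$. On its fraction field, consider the order of vanishing along the curve. The residue field $L$ embeds in $\mathbb C((u))$. It is stable under $d/du$, which is induced by $\partial_u-(g_u/g_v)\partial_v$.

Put $\hat\eta=(\hat\sigma,\hat y(u,\hat\sigma))$ and $L_0=\operatorname{Frac}\mathbb C\{u,\hat\eta\}$. By Abhyankar's inequality, $L$ has a finite transcendence basis $t$ over $L_0$. The field
$$L_1=L_0\big(t,t',\hat\eta',f(u,\hat\sigma)\big)$$
is algebraic over $L_0(t)$ and contains its derivatives. Hence $L_1$ is a differential field. Multiply its generators by powers of $u$ so that they vanish at $0$, and append them to $\hat\eta$. The resulting tuple is a formal solution whose field contains $L_1$. ∎

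In one variable, write $\hat\xi=\xi_\mu+u^\mu\hat\xi^{[\mu]}$, where $\xi_\mu$ is the Taylor polynomial of degree $\mu$. We call $\hat\xi^{[\mu]}$ a *tail* of $\hat\xi$. The next lemma is a form of Néron desingularization.

**Lemma 5.** *Every finite subset of $\mathcal P_1$ lies in a ring $\mathbb C\{u,\hat\xi\}$, where $\hat\xi$ solves a system $u^\nu\xi'=f(u,\xi)$, and neither $\hat\xi$ nor any tail satisfies a nontrivial analytic relation with $u$.*

*Proof.* Choose a formal solution $\hat\xi$ whose ring contains the subset, with as few components as possible. Its tails are solutions with larger rings, so they are also minimal.

Suppose $H(u,\hat\xi)=0$ with $H\ne0$. Replacing $H$ by a suitable derivative in $\xi$, we may assume that $\partial_\xi H(u,\hat\xi)$ has finite order $\nu$. For $\mu>\nu$, the germ $u^{-\mu-\nu}H(u,\xi_\mu+u^\mu\eta)$ is holomorphic. It vanishes on the tail and has nonzero $\eta$-gradient at the origin. The implicit function theorem removes a component, contradicting minimality.

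Finally, passing to a tail turns the denominator of the system into a power of $u$ times a unit. ∎

Choose a ring $A\subset\mathbb C[[X]]$ according to the case of Theorem A:

* (a) $A=\mathcal P_2$;
* (b) $A=\mathbb C\{X\}$;
* (c) $A$ is the $h$-adic completion of $\mathbb C\{X\}$.

Each is a regular local ring with completion $\mathbb C[[X]]$. Only (a) needs comment. Lemma 4 gives $\mathcal P_2=\mathbb L_2\cap\mathcal P_1[[X_2]]$, so Valabrega's theorem [Va] applies. It states that if $O$ is a discrete valuation ring and $L$ is a field between $O[v]$ and $\operatorname{Frac}O[[v]]$, then $L\cap O[[v]]$ is regular local with completion $\hat O[[v]]$.

Each $A$ is stable under the $\partial/\partial X_i$. It therefore satisfies the Jacobian criterion and is excellent [Mat, Theorem 102].

A finitely generated $A[1/q]$-module with a connection is projective. Indeed, its Fitting ideals are stable under differentiation, and a nonzero ideal with this property contains a unit.

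### 4.2. Good formal structure

We use the following result of Kedlaya [K, II and III] on good formal structures and Deligne–Malgrange lattices. The algebraic case is also due to Mochizuki [Mo].

**Theorem K.** *Let $M$ be a finite projective $A[1/q]$-module with a flat connection. There is a blow-up $Y\to\operatorname{Spec}A$ of an ideal containing a power of $q$, with $Y$ regular and $D=\{q=0\}$ a simple normal crossings divisor, such that the following holds at each closed point $P$.*

*Adjoin to $\mathcal O_{Y,P}$ roots, of a suitable order $e$, of the local equations of the components of $D$. Call the resulting ring $B$, and write $\hat B=\mathbb C[[x]]$ with $D=\{x_1\cdots x_l=0\}$. Then $M\otimes B$ has a free $B$-lattice $\Lambda$ whose completion has a basis $\hat e_a$ with*
$$\nabla\hat e_a-d\phi_a\otimes\hat e_a\in\Omega^1(\log D)\otimes\hat\Lambda .$$
*Each $\phi_a$ is zero, or a unit times $x^{-k(a)}$ with $k(a)\in\mathbb N^l\setminus\{0\}$. The $k(a)$ are totally ordered.*

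These properties persist, by pull-back, under further blow-ups with normal crossings. Put $k(a)=0$ if $\phi_a=0$, and $\mathbf x=x_1\cdots x_l$.

In cases (b) and (c), the blown-up ideal is generated by convergent series. In case (a), we may replace $Y$ by a nonempty composition of point blow-ups. In all cases, $Y$ comes from a smooth analytic blow-up $\pi$.

**Lemma 6.** *The lattice $\Lambda$ itself has a basis with*
$$\nabla e_a=\lambda_a\,d(x^{-k(a)})\otimes e_a+x^{-k(a)}\sum_{b,i}\Gamma_{abi}\frac{dx_i}{x_i}\otimes e_b, \tag{13}$$
*where $\Gamma_{abi}\in B$. If $k(a)\ne0$, then $\lambda_a\ne0$ and $\Gamma_{abi}(0)=0$.*

*Proof.* Let
$$\Lambda_k=\{e\in\Lambda:\ x^k\nabla_{x_i\partial_i}e\in\Lambda\text{ for all }i\}.$$
This is the kernel of a $B$-linear map into $((M\otimes B)/\Lambda)^n$. Its formation therefore commutes with completion, and $\hat e_a\in\hat B\Lambda_{k(a)}$.

Choose $e_a\in\Lambda_{k(a)}$ congruent to $\hat e_a$ modulo $\mathfrak m\hat B\Lambda_{k(a)}$. The $e_a$ form a basis. The operator $x^k\nabla_{x_i\partial_i}$ maps $\mathfrak m\hat B\Lambda_k$ into $\mathfrak m\hat\Lambda$. Thus (13) holds with $\lambda_a=(x^{k(a)}\phi_a)(0)$. ∎

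The shape of (13), with formal coefficients, is unchanged if the coordinates are multiplied by units.

### 4.3. The linear case

Let $M\subset\mathbb C[[X]][1/h]$ be the $A[1/h]$-module generated by $1$ and the components of $\hat y$. Differentiation is a flat connection on $M$. Apply Theorem K and Lemma 6. Here $B\subset\mathbb C\{x\}$.

The inclusion of $M$ induces a horizontal map $\epsilon:M\otimes B\to\mathbb C[[x]][1/\mathbf x]$. For large $N$, the series $\hat z_a=\mathbf x^N\epsilon(e_a)$ are power series vanishing at $0$. By (13), they solve a prepared linear system, which is integrable because $M$ is flat.

Each component of the pulled-back $\hat y$ is a holomorphic linear combination of the $\hat z_a$, divided by a monomial. Theorem B and Proposition 1(2) prove case (b).

### 4.4. Linearization in the nonlinear cases

Let $I\subset\mathbb C\{X,y\}$ be the prime ideal of relations satisfied by $\hat y$. Let $Z$ be its zero set and $c$ its codimension. Put
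$$\omega=h^{-1}\sum f_i\,dX_i,\qquad D_i=\partial_{X_i}+h^{-1}f_i\cdot\partial_y .$$
Evaluation at $\hat y$ turns $D_i$ into $\partial/\partial X_i$. Hence the $D_i$ preserve $I[1/h]$ and commute modulo it. The smooth part of $Z\setminus\{h=0\}$ is therefore foliated by graphs of solutions of (1). In particular, the $y$-Jacobian of generators of $I$ has generic rank $c$ on $Z$.

Let $M$ be the $A[1/q]$-module with generators $\delta y_1,\dots,\delta y_m$ and relations
$$\delta H:=\partial_yH(X,\hat y)\,\delta y=0\qquad(H\in I).$$
Set $\nabla\delta y=\partial_y\omega(X,\hat y)\,\delta y$. The chain rule gives $\nabla_i\delta H=\delta(D_iH)$, so this defines a flat connection on $M$.

Thus $M$ is projective of rank $m-c$. The ideal of $c\times c$ minors of the Jacobian, evaluated at $\hat y$, consequently contains a power of $q$. Choose $Y$ as in Theorem K so that this ideal also becomes locally principal.

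Fix $P$. One minor generates the ideal at $P$. Write it as $\det\partial_{y''}F$, where $y=(y',y'')$ and $F\in I^c$. Along $\hat y$ it is a monomial times a unit, so $\delta y'$ is a basis of $M\otimes B$.

With $e$ as in Lemma 6, write $\delta y=\tilde Qe$ and $\delta y'=Qe$. These matrices have entries in $B[1/\mathbf x]$, and $Q$ is invertible. Let $\omega'$ denote the $y'$-components of $\omega$. Then
$$\partial_yF(X,\hat y)\,\tilde Q=0,\qquad \mathcal A=Q^{-1}\big(\partial_y\omega'(X,\hat y)\,\tilde Q-dQ\big), \tag{14}$$
where $\mathcal A$ is the connection matrix in (13).

### 4.5. Approximation along the divisor

In case (a), call $P$ *special* if it lies on a nonexceptional component of $D$. There are finitely many special points. Call all other points, and all points in case (c), *ordinary*. We construct a ring $\mathcal R$, containing the pulled-back $X_i$, such that
$$B\subset\mathcal R+\mathbf x^N\mathbb C[[x]]\qquad\text{for every }N. \tag{15}$$

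At an ordinary point, use holomorphic coordinates and take $\mathcal R=\mathbb C\{x\}$. Then (15) follows from $A=\mathbb C[X]+\mathfrak m_A^N$ in case (a), and from $A=\mathbb C\{X\}+h^NA$ in case (c).

At a special point, choose chart coordinates $(u,v)$ with exceptional divisor $u=0$. We have $\mathcal O_{Y,P}\subset\mathcal P_2$ in these coordinates. The other component of $D$ is $g=0$, or equivalently $v=\hat\sigma(u)$. By Lemma 4, $\hat\sigma\in\mathcal P_1$. Put $\tilde v=v-\hat\sigma(u)$.

Expand $f\in\mathcal O_{Y,P}$ in $u$ and $\tilde v$. The coefficient of each $u^i$ converges in $\tilde v$, because $\mathfrak m_A\subset(u)$. The coefficient of each $\tilde v^j$ lies in $\mathcal P_1$, by Lemma 4 applied to $\partial_v^jf$. The unit $g/\tilde v$ and its roots have the same two properties.

Use the coordinates $u=x_1^e$, $\tilde v=x_2^e$, and take
$$\mathcal R=\bigcup\mathbb C\{x,\hat\xi(x_1)\},$$
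where $\hat\xi$ runs over tuples in $\mathcal P_1$ vanishing at $0$. Keeping the monomials not divisible by $(x_1x_2)^N$ proves (15).

Any finite subset of $\mathcal R$ lies in some $\mathbb C\{x,\hat\xi\}$ with $\hat\xi$ as in Lemma 5. As there are no relations, we identify this ring with the ring of holomorphic germs in $(x,\xi)$. Differentials are computed using the differential equation for $\xi$.

If $H(x,\hat\xi)$ is divisible by $x_1^\mu x_2^\nu$, then $H$ is divisible by $x_2^\nu$. It also becomes divisible by $x_1^\mu$ when $\hat\xi$ is replaced by its $\mu$-th tail. We make finitely many such replacements below without comment. At ordinary points, $\xi$ is absent.

### 4.6. Reduction to a prepared system

Fix a large $N$. By (15), choose $y_0$ with entries in $\mathcal R$ and $\tilde Q_0$ with entries in $\mathcal R[1/\mathbf x]$, congruent to $\hat y$ and $\tilde Q$ modulo $\mathbf x^{2N}$. Let $Q_0$ be the $y'$-block of $\tilde Q_0$, and put $J=\partial_{y''}F(X,y_0)$.

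The germs $h(X,y_0)$, $\det J$ and $\det Q_0$ are units times Laurent monomials independent of $N$. Below, $C$ denotes integers independent of $N$, and $O(\mathbf x^\mu)$ denotes a holomorphic multiple of $\mathbf x^\mu$.

Substitute
$$y=y_0+\mathbf x^N\big(\tilde Q_0z+(0,t)\big). \tag{16}$$
Taylor's formula and the first identity in (14) give
$$\mathbf x^{-N}J^{-1}F(X,y)=t+O(\mathbf x^{N-C}).$$
The implicit function theorem solves $F=0$ by a holomorphic germ $t=t(x,\xi,z)=O(\mathbf x^{N-C})$.

Now the equation $dy'=\omega'(X,y)$ becomes, by Taylor's formula and the second identity in (14),
$$dz=\Big(\mathcal A_0-N\frac{d\mathbf x}{\mathbf x}\Big)z+O(\mathbf x^{N-C}),\qquad\mathcal A_0\equiv\mathcal A\pmod{\mathbf x^{2N-C}}. \tag{17}$$
By (13), the rows of (17) have the prepared form (2). For a row of nonzero level, the derivatives of $g_{ai}$ in both $z$ and $\xi$ vanish at the origin.

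The series $\hat z=\mathbf x^{-N}Q_0^{-1}(\hat y'-y_0')$ vanishes at $0$, as does the corresponding $\hat t$. Uniqueness in the implicit function theorem gives $\hat t=t(x,\hat\xi,\hat z)$. Thus $\hat z$ solves (17), and $\hat y$ is a holomorphic function of $(x,\hat\xi,\hat z)$.

*System (17), together with the equation for $\xi$, is completely integrable.* Since $F$ generates $I$ after localization at $I$, there is $H\notin I$ with $HI\subset(F)$. The product $Hh\det\partial_{y''}F$ is nonzero along $\hat y$. It is therefore nonzero at a generic point $(x,\xi,z)$ under the substitution (16).

The image of such a point is a smooth point of $Z\setminus\{h=0\}$. The leaf through that image, together with a local solution $\xi(x_1)$, gives a solution of the combined system through the point. Hence the Frobenius identities hold generically, and so identically.

At an ordinary point, Theorem B and Proposition 1(2) now show that $\hat y$ is monomially multisummable. This proves case (c).

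At a special point we must also prepare the equation for $\xi$. Apply the same reduction to it, as an instance of case (c) with $n=1$ and $I=0$. After a further ramification, it becomes a prepared system in new unknowns $\zeta$, with levels $(k,0)$. Here $\xi$ is a holomorphic function of $(x_1,\zeta)$, invertible in $\zeta$ when $x_1\ne0$. We ramify $x_2$ to the same order.

The combined system in $(\zeta,z)$ is integrable and has the form (2), except that its levels may not be totally ordered. Substitute $x_2\mapsto x_1^\mu x_2$. This preserves the form (2) and replaces a level $(k',k'')$ by $(k'+\mu k'',k'')$. The levels of $z$ remain a chain. For large $\mu$, each is also comparable with every level of $\zeta$. Theorem B then applies, and both $X$ and $\hat y$ are holomorphic functions of $(x,\hat\zeta,\hat z)$.

Geometrically, this substitution is the chart reached by $\mu$ point blow-ups along the branch $v=\hat\sigma(u)$. The new branch is the graph of a tail of $\hat\sigma$, which is summable by Proposition 1(2). All other points created by these blow-ups are ordinary, so they are already covered. If $\hat\sigma$ converges, it is absorbed into the holomorphic coordinates. This proves case (a). ∎

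## 5. Proof of Theorem C

Let $\hat E(t)=\sum_{\mu\ge1}(\mu-1)!\,t^\mu$, so that $t^2\hat E'=\hat E-t$. Put
$$m_k(a,b)=\sum_{i,j\ge0}\frac{(3i+2j+k)!}{i!\,j!}\,a^ib^j .$$
Comparison of coefficients gives
$$\partial_am_k=m_{k+3},\qquad\partial_bm_k=m_{k+2},$$
$$3a\,m_{k+2}+2b\,m_{k+1}+k\,m_{k-1}=m_k-\delta_{k0}.$$
Set $a=X_1$ and $b=X_2-\hat E(X_3)$. Then $\hat y=(\hat E(X_3),\,m_0-1,\,m_1-1)$ solves a system (1) with $h=X_1^3X_3^2$.

Suppose the conclusion of Theorem A holds for the blow-up of an ideal. We may assume that its generators have no common factor. Since $\hat E$ diverges, it satisfies no analytic relation with $t$. Hence some generator is nonzero along the formal arc $(0,\hat E(t),t)$.

Let $E_\mu$ be the Taylor polynomial of $\hat E$ of degree $\mu$. For large $\mu$, the ideal pulls back to a power of $t$ under
$$(t,w)\longmapsto\big(0,\ E_\mu(t)+t^\mu w,\ t\big).$$
This map therefore lifts holomorphically to $Y$. After increasing $\mu$, each local coordinate of the lift is either zero or a positive power of $t$ times a unit. After ramifying $t$, the map also lifts through $\Psi$.

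By Proposition 1(3), the series $m_0\big(0,t^\mu(w-\hat E^{[\mu]}(t))\big)$ is summable in all but finitely many directions of $t$. Its levels involve only $t$, so its approximants are holomorphic on a fixed disc in $w$.

Substitute for $w$ the approximants of the Borel summable series $\hat E^{[\mu]}(t)+t^N$. We find that $m_0(0,t^{N+\mu})$ is multisummable in all but finitely many directions, with levels at most some $\kappa$ independent of $N$. Its sums in small directions $\pm\epsilon$ are therefore both bounded near $0$ on the sector $|\arg t|<\pi/(2\kappa)-\epsilon$.

By uniqueness, these sums are the lateral Borel sums of $m_0(0,b)$ at $b=t^{N+\mu}$. The Borel transform of $m_0(0,b)$ is $(1-4\xi)^{-1/2}$. The difference of the two sums is thus a nonzero multiple of $b^{-1/2}e^{-1/(4b)}$. For large $N$ this function is unbounded on the sector above, a contradiction. ∎

## References

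[BBRS] W. Balser, B. L. J. Braaksma, J.-P. Ramis, Y. Sibuya, Multisummability of formal power series solutions of linear ordinary differential equations, *Asymptotic Anal.* 5 (1991).

[Br] B. L. J. Braaksma, Multisummability of formal power series solutions of nonlinear meromorphic differential equations, *Ann. Inst. Fourier* 42 (1992), 517–540.

[Ca] S. A. Carrillo, Summability in a monomial for some classes of singularly perturbed partial differential equations, *Publ. Mat.* 65 (2021), 83–127.

[CaMS] S. A. Carrillo, J. Mozo-Fernández, R. Schäfke, Tauberian theorems for $k$-summability with respect to an analytic germ, arXiv:1903.08898.

[CM] S. A. Carrillo, J. Mozo-Fernández, Tauberian properties for monomial summability with applications to Pfaffian systems, arXiv:1603.02840.

[CMS] M. Canalis-Durand, J. Mozo-Fernández, R. Schäfke, Monomial summability and doubly singular differential equations, *J. Differential Equations* 233 (2007).

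[DS] L. van den Dries, P. Speissegger, The field of reals with multisummable series and the exponential function, *Proc. London Math. Soc.* 81 (2000), 513–565.

[Dy] E. M. Dyn'kin, The pseudoanalytic extension, *J. Anal. Math.* 60 (1993).

[GG] R. Gontsov, I. Goryuchkina, A note on the convergence of multivariate formal power series solutions of meromorphic Pfaffian systems, arXiv:1808.01521.

[GS] R. Gérard, Y. Sibuya, Étude de certains systèmes de Pfaff avec singularités, *Lecture Notes in Math.* 712 (1979), 131–288.

[Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, Chapter IV.

[K] K. S. Kedlaya, Good formal structures for flat meromorphic connections. I: *Duke Math. J.* 154 (2010), arXiv:0811.0190. II: *J. Amer. Math. Soc.* 24 (2011), arXiv:1001.0544. III: *Publ. RIMS* 57 (2021), arXiv:1308.5259.

[Maj] H. Majima, *Asymptotic Analysis for Integrable Connections with Irregular Singular Points*, Lecture Notes in Math. 1075 (1984).

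[Mat] H. Matsumura, *Commutative Algebra*, 2nd ed., 1980.

[Mo] T. Mochizuki, *Wild Harmonic Bundles and Wild Pure Twistor D-modules*, Astérisque 340 (2011).

[MR] B. Malgrange, J.-P. Ramis, Fonctions multisommables, *Ann. Inst. Fourier* 42 (1992), 353–368.

[MS] J. Mozo-Fernández, R. Schäfke, Asymptotic expansions and summability with respect to an analytic germ, *Publ. Mat.* 63 (2019).

[RS] J.-P. Ramis, Y. Sibuya, A new proof of multisummability of formal solutions of non linear meromorphic differential equations, *Ann. Inst. Fourier* 44 (1994), 811–848.

[Sa] C. Sabbah, *Équations différentielles à points singuliers irréguliers et phénomène de Stokes en dimension 2*, Astérisque 263 (2000).

[To] J.-C. Tougeron, Sur les ensembles semi-analytiques avec conditions Gevrey au bord, *Ann. Sci. École Norm. Sup.* 27 (1994).

[Va] P. Valabrega, On two-dimensional regular local rings and a lifting problem, *Ann. Scuola Norm. Sup. Pisa* 27 (1973).
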